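\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}
\newcommand{\qed}{{\hfill $\Box$}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\om}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\HU}{HU_{G,\bar V}}

\begin{document}

\title{Parametric representation of ``critical'' noncommutative QFT models:
a short proof of the lower bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the lower bound of Rivasseau and Tanas\u{a} on the first
hyperbolic polynomial of the Langmann-Szabo-Zarembo model. A telescoping
substitution, made at the vertices and undone at the faces, turns the polynomial
into a determinant on the dual graph. The bound then follows because the incidence
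matrix of a tree is triangular. All genera are treated at once, without Filk moves.
\end{abstract}

\section{Introduction}

Quantum field theories on Moyal space \cite{DN} have ribbon graphs as Feynman
graphs, so their power counting depends on topology. Two families of renormalizable
models are relevant here:
\begin{itemize}
\item models with a harmonic potential, such as that of Grosse and Wulkenhaar
\cite{GW}, in which the propagator confines both ends of a line;
\item the ``critical'' (or ``covariant'') models in a constant magnetic field, such
as the Langmann-Szabo-Zarembo (LSZ) model \cite{LSZ} and the orientable Gross-Neveu
model \cite{V}, in which the midpoint of a line enters only through a phase.
\end{itemize}

In both families the position integrals are Gaussian. Their determinant is, up to
normalization, a power of the first hyperbolic polynomial $HU$, which replaces the
first Symanzik polynomial. Gur\u{a}u and Rivasseau \cite{GR} introduced $HU$ for the
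first family, wrote it as a sum of nonnegative terms and computed leading terms.
Krajewski, Rivasseau and Vignes-Tourneret \cite{KRV} later found all its
coefficients for that family, using partial duality of ribbon graphs.

For the second family one must show that the phases of the propagators do not cancel
those of the vertices. Rivasseau and Tanas\u{a} \cite{RT} did so for the LSZ model.
They showed that the Pfaffian attached to a tree of the dual graph is
$2^g\prod 2(\om\pm1)$, where $g$ is the genus and $\om$ measures the magnetic field.
The resulting lower bound on $HU$ is their main theorem. Their proof contracts a
spanning tree inside a Grassmann integral by the first Filk move \cite{Filk}, and
takes the resulting matrix from the rosette factors of \cite{V}. It treats planar and
non-planar graphs separately, and removes the handles by a ``fourth Filk move'' which
extends the third move of \cite{GR}. The reviews \cite{Riv,Tan} refer to this proof,
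and we know of no other. The shortcut also given in \cite{RT} yields only
nonvanishing, and only for transcendental $\om$.

In this paper we derive the theorem from one elementary substitution. We attach a
variable to each sector between consecutive lines at a vertex. The sectors can be
grouped by vertices or by faces, and comparing the two groupings gives an exact
formula for $HU$ on the dual graph. Each line, vertex and face contributes a Jacobian
$2^{\pm1}$, so the genus enters only through Euler's formula. No result of the papers
above is used in the proof.

Several ingredients have a history. Sector variables come from the double line
notation of 't~Hooft \cite{tH}. Writing momenta as differences of such variables is
the standard way to simplify planar Moyal phases \cite{GO,MVS}. The positivity
argument is that of \cite{GR}, and the last step is the one in the usual proof of the
matrix-tree theorem. The factor $2^g$ for graphs with one face, computed in
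\cite{GR}, is a form of the unimodularity of chord diagram matrices
\cite{Bou,MMN,Whi}. Here it comes out of the same computation as the other factors.

Section 2 fixes the model and the notation. Section 3 contains the whole proof and
ends with the bound, Theorem \ref{main}. Section 4 tests the exact formula on
polynomials listed in \cite{RT}.

\section{The Noncommutative Model and its Parametric Representation}

\subsection{The Model}

We use the conventions of \cite{RT} for the LSZ model on four-dimensional Moyal
space, with interaction $\bar\Phi\star\Phi\star\bar\Phi\star\Phi$ and
noncommutativity matrix $\Theta$ of scale $\theta$. A line $\ell$ with ends $x,y$
has a short variable $u_\ell=(x-y)/\sqrt2$, a long variable $v_\ell=(x+y)/\sqrt2$ and
a Schwinger parameter $\alpha_\ell>0$. Put
\begin{equation}
t_\ell=\tanh\frac{\alpha_\ell}{2},\qquad c_\ell=\frac{1+t_\ell^2}{2t_\ell},
\qquad \tilde\om=\frac{2\om}{\theta},\qquad s=\frac1\om .
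\end{equation}
Up to normalization, a line and a vertex contribute respectively
\[
e^{-\frac12\tilde\om c_\ell u_\ell^2+i\tilde\om\, u_\ell\wedge v_\ell},
\qquad
\delta(x_1-x_2+x_3-x_4)\,e^{2i\sum_{j<k}(-1)^{j+k+1}x_j\Theta^{-1}x_k}.
\]
The delta function at a vertex $V$ is a Fourier integral over a hypermomentum $p_V$.
One vertex $\bar V$ is the root, and its hypermomentum is not integrated. The matrix
of the remaining Gaussian integral is given in subsection \ref{param}. In what
follows $s>0$ and $\om\in\RR$ may be taken as independent parameters.

\subsection{Feynman Graphs and their Faces}

Let $G$ be a connected Feynman graph with $n$ vertices, $L$ internal lines, $F$ faces
and genus $g$. Euler's formula reads
\begin{equation}\label{euler}
L-n+F=2(g+F-1).
\end{equation}
We assume $L\ge1$, since for $L=0$ both sides of the bound equal $1$.

The corners of each vertex are numbered $1,\dots,4$. Let $H$ be the set of the $2L$
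corners which carry internal lines. A corner $h$ with number $i$ has the sign
$\e_h=(-1)^{i+1}$. Each line is a pair $\ell=\{\ell^+,\ell^-\}$ of corners with signs
$+$ and $-$. We write $\bar h$ for the other corner of the line containing $h$.

A {\it rooted partition} of $H$ is a partition into nonempty, totally ordered blocks,
one of which is called the root. Its {\it successor map} sends each element to the
next one in its block, and the last to the first. Its {\it order matrix}
$\omega(h,h')$ equals $1$ if $h<h'$ in a common block, $-1$ if $h>h'$ in a common
block, and $0$ otherwise. The graph provides two rooted partitions.
\begin{itemize}
\item {\bf Vertices.} The blocks are the $n$ vertices, ordered by the corner numbers,
with root $\bar V$. We call the successor map $\nu$ and the order matrix $\omega$.
Let $h_0\in H$ be the first element of $\bar V$.
\item {\bf Faces.} The blocks are the $F$ cycles of $\phi(h)=\nu(\bar h)$. These are
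the faces of $G$, whether or not they are broken by external lines. The root face
$\bar f$ is the one containing $h_0$. Each face is ordered along $\phi$, starting
from $h_0$ for $\bar f$ and from any element for the others. We call the order matrix
$\omega^*$.
\end{itemize}
The {\it dual graph} has the faces as vertices, and in it $\ell$ joins the face of
$\ell^+$ to the face of $\ell^-$. It is connected. A {\it dual tree} is the set of
lines of one of its spanning trees, so it has $F-1$ elements.

\subsection{The Parametric Representation}\label{param}

The Gaussian integral has the matrix $Q=A\otimes I_4-B\otimes\sigma$. Here $\sigma$
consists of two diagonal blocks
$\left(\begin{smallmatrix}0&-i\\ i&0\end{smallmatrix}\right)$. The matrices $A$ and
$B$ are indexed by the $u_\ell$, the $v_\ell$ and the $p_V$ with $V\ne\bar V$. The
matrix $A$ is diagonal, with entry $c_\ell$ at $u_\ell$ and zero elsewhere, and
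\[
B=\begin{pmatrix}sE&C\\-C^t&0\end{pmatrix},\qquad
E=\begin{pmatrix}E^{uu}&E^{uv}\\-(E^{uv})^t&E^{vv}\end{pmatrix},\qquad
C=\begin{pmatrix}C^u\\ C^v\end{pmatrix}.
\]
The entries are those of \cite[Section 3]{RT}. In terms of corners they read
\begin{equation}\label{entries}
\begin{aligned}
E^{uu}_{\ell\ell'}&=-\sum_{h\in\ell,\,h'\in\ell'}\omega(h,h'),
& C^u_{\ell V}&=\sum_{h\in\ell\cap V}1,\\
E^{vv}_{\ell\ell'}&=-\sum_{h\in\ell,\,h'\in\ell'}\e_h\,\omega(h,h')\,\e_{h'},
& C^v_{\ell V}&=\sum_{h\in\ell\cap V}\e_h,\\
E^{uv}_{\ell\ell'}&=2\om\,\delta_{\ell\ell'}
 -\sum_{h\in\ell,\,h'\in\ell'}\omega(h,h')\,\e_{h'} .
\end{aligned}
\end{equation}
The first hyperbolic polynomial, which enters the amplitude as $\HU^{-2}$, is defined
by
\begin{equation}\label{defHU}
\HU(t)=(\det Q)^{1/4}\prod_\ell t_\ell .
\end{equation}

\section{The First Hyperbolic Polynomial}

We begin with the usual positivity statement.

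\begin{lemma}\label{pos}
Let $X$ be a real antisymmetric matrix, with principal submatrices $X_K$, and let
$d_i\ge0$. Then
\[
\det\big({\rm diag}(d)+X\big)=\sum_K\det X_K\prod_{i\notin K}d_i ,
\]
and $\det X_K\ge0$ for every $K$.
\end{lemma}
{\it Proof:} Expand by multilinearity in the rows. Each $\det X_K$ is zero or the
square of a Pfaffian. \qed

\medskip

The eigenvalues of $\sigma$ are $1,1,-1,-1$, and $A-B=(A+B)^t$. Hence
$\det Q=\det(A+B)^4$, where $\det(A+B)\ge0$ by Lemma \ref{pos}. Dividing the first
$2L$ rows of $A+B$ by $s$ and multiplying the last $n-1$ columns by $s$, we get
\begin{equation}\label{HUM}
\HU=s^{2L-n+1}\det M\prod_\ell t_\ell,\qquad
M=\frac As+\begin{pmatrix}E&C\\-C^t&0\end{pmatrix}.
\end{equation}
We write $z_\ell=c_\ell/s$ for the diagonal entry of $M$ at $u_\ell$.

\subsection{The sector variables}

From now on all variables are real scalars. For a list of $N$ linear forms in $N$
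variables $x$, let $\Delta_x$ be the absolute value of the determinant of their
coefficients. A substitution $x=T\xi$ gives $\Delta_\xi=|\det T|\,\Delta_x$.

Fix a rooted partition of $H$. Take a variable $y_h$ for each $h\in H$ and a variable
$p_b$ for each non-root block $b$, and set $p_b=0$ for the root. For $h\in b$ define
\begin{equation}\label{q}
q_h=p_b+\sum_{h'\in b,\ h'<h}y_{h'}-\sum_{h'\in b,\ h'>h}y_{h'},
\qquad Y_b=\sum_{h'\in b}y_{h'} .
\end{equation}
Let $Y$ be the list of the $Y_b$ over the non-root blocks.

We also take a {\it sector variable} $a_h$ for each $h\in H$, thought of as lying
just before $h$. With $\pi$ the successor map, define the shift of $a$ by
\begin{equation}\label{shift}
a'_h=\begin{cases}
-a_{\pi(h)}&\text{if $\pi(h)$ is the first element of the root block,}\\
\phantom{-}a_{\pi(h)}&\text{otherwise.}\end{cases}
\end{equation}

\begin{lemma}\label{sector}
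Let the partition have $k$ blocks, and let $R$ be any list of $2L$ linear forms on
$\RR^H\times\RR^H$. Then, with $q$ given by \eqref{q},
\[
2^k\,\Delta_{y,p}\big(R(y,q),\,Y\big)=\Delta_a\big(R(a'-a,\,a'+a)\big).
\]
\end{lemma}
{\it Proof:} We change variables in each block $b=\{1<\dots<m\}$ in turn. With one
extra variable $a_{m+1}$, put
\[
y_i=a_{i+1}-a_i\quad(1\le i\le m),\qquad p_b=a_1+a_{m+1}.
\]
The sums in \eqref{q} telescope to $q_i=a_{i+1}+a_i$ and $Y_b=a_{m+1}-a_1$.

Suppose $b$ is not the root. The map
$(a_1,\dots,a_{m+1})\mapsto(a_1,y_1,\dots,y_m)$ has Jacobian $1$, and
$p_b=2a_1+y_1+\dots+y_m$. So the substitution has Jacobian $\pm2$. Subtracting
multiples of $Y_b$ from the other forms replaces $a_{m+1}$ by $a_1$ in them. After
that $a_{m+1}$ occurs only in $Y_b$, with coefficient $1$, so this variable and this
form can be dropped.

If $b$ is the root, we set $a_{m+1}=-a_1$, so that $p_b=0$ as required. Then
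$y_m=-2a_1-y_1-\dots-y_{m-1}$, and the Jacobian of
$(a_1,\dots,a_m)\mapsto(y_1,\dots,y_m)$ is again $\pm2$.

In both cases we have gained a factor $2$, and $a_{i+1}$ has become $a'_i$. \qed

\subsection{Passing to the dual graph}

Give each corner the weight $w_h=1-\e_h\om$. For lines $\ell,\ell'$ and faces
$f\ne\bar f$, put
\begin{equation}\label{DW}
D_{\ell f}=\sum_{h\in\ell\cap f}w_h,\qquad
W_{\ell\ell'}=-\sum_{h\in\ell,\,h'\in\ell'}w_h\,\omega^*(h,h')\,w_{h'} .
\end{equation}
Thus $D$ is a weighted incidence matrix of the dual graph and $W$ is antisymmetric.

\begin{proposition}\label{dual}
For all $z_\ell\ge0$,
\[
\det M=4^{\,g+F-1}\det M^*,\qquad\text{where}\quad
M^*=\begin{pmatrix}{\rm diag}(z)+W&D\\-D^t&0\end{pmatrix}.
\]
\end{proposition}
{\it Proof:} Both determinants are nonnegative by Lemma \ref{pos}, so it suffices to
compare absolute values. When a line $\ell$ is fixed we write $\pm$ for the subscript
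$\ell^\pm$.

\smallskip
{\it From vertices to sectors.} Use \eqref{q} for the vertex partition, with
$y_\pm=u_\ell\pm v_\ell$. By \eqref{entries}, the rows of $M$, read as linear forms in
$(u,v,p)$, are the $-Y_V$ and
\begin{equation}\label{rows}
R^u_\ell=z_\ell u_\ell+2\om v_\ell+q_++q_-,\qquad
R^v_\ell=-2\om u_\ell+q_+-q_- .
\end{equation}
Regard these as a list $R$ of $2L$ forms in $(y,q)$. The map $(u,v)\mapsto y$ has
Jacobian $\pm2^L$, so Lemma \ref{sector} gives
\begin{equation}\label{step1}
\det M=2^L\Delta_{y,p}(R,Y)=2^{L-n}\Delta_a(R).
\end{equation}
In the last expression $y=a'-a$ and $q=a'+a$, where $a'$ is the shift for the vertex
partition.

\smallskip
{\it From sectors to faces.} We have $\phi(h)=\nu(\bar h)$, and both root blocks
start at $h_0$. So the shift of $a$ for the face partition takes the value
$a'_{\bar h}$ at $h$. Accordingly put $y^*_h=a'_{\bar h}-a_h$ and
$q^*_h=a'_{\bar h}+a_h$. Expanding both sides in $a_\pm,a'_\pm$ shows that
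\[
\begin{aligned}
2u_\ell&=y^*_++y^*_-,\qquad& q_++q_-&=q^*_++q^*_-,\\
2v_\ell&=q^*_--q^*_+,& q_+-q_-&=y^*_--y^*_+ .
\end{aligned}
\]
Therefore \eqref{rows} becomes
\begin{equation}\label{rows2}
R^u_\ell=\tfrac12z_\ell(y^*_++y^*_-)+w_+q^*_++w_-q^*_-,\qquad
R^v_\ell=w_+y^*_--w_-y^*_+ .
\end{equation}
Now apply Lemma \ref{sector} from right to left, to the forms \eqref{rows2} and the
face partition:
\begin{equation}\label{step2}
\Delta_a(R)=2^F\Delta_{y^*,p^*}(R,Y^*).
\end{equation}
On the right $y^*_h$ and $p^*_f$ are independent variables, and $q^*,Y^*$ are given by
\eqref{q} for the faces.

\smallskip
{\it Removing the rows $R^v_\ell$.} Substitute $y^*_\pm=w_\pm u_\ell\pm r_\ell$.
Since $w_++w_-=2$, the Jacobian is $\pm2$ for each line, and $R^v_\ell=-2r_\ell$.
Expanding along the rows $R^v_\ell$ thus gives a factor $2^L$, which cancels the
Jacobian, and sets $r=0$ in the other forms. Then $y^*_h=w_hu_\ell$ for $h\in\ell$,
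and by \eqref{DW} the remaining forms are
\[
R^u=\big({\rm diag}(z)+W\big)u+Dp^*,\qquad Y^*=D^tu .
\]
Up to sign these are the rows of $M^*$, so $\Delta_{y^*,p^*}(R,Y^*)=\det M^*$.
With \eqref{step1} and \eqref{step2} this gives $\det M=2^{L-n+F}\det M^*$, and
\eqref{euler} concludes the proof. \qed

\subsection{Leading terms}

For a set $J$ of lines, let $D_J$ consist of the rows of $D$ in $J$, and let $W_J$ be
the principal submatrix of $W$ on $J$. Insert Proposition \ref{dual} in \eqref{HUM}
and expand $\det M^*$ by Lemma \ref{pos}. Since $L-n+1=2g+F-1$, we obtain
\begin{equation}\label{exact}
\HU=4^{\,g+F-1}\sum_J s^{\,2g+F-1+|J|}\;m_J
\prod_{\ell\notin J}c_\ell\prod_{\ell}t_\ell ,
\end{equation}
where
\begin{equation}\label{mJ}
m_J=\det\begin{pmatrix}W_J&D_J\\-D_J^t&0\end{pmatrix}\ge0 .
\end{equation}

Let $J$ be a dual tree. For each face $f\ne\bar f$, let $\ell_f$ be the first line of
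the path in $J$ from $f$ to $\bar f$. Let $\e_J(f)$ be the sign of the corner of
$\ell_f$ which belongs to $f$. We can now state the bound.

\begin{theorem}[Rivasseau and Tanas\u{a} \cite{RT}]\label{main}
For every connected graph $G$ and every choice of root,
\[
\HU(t)\ \ge\sum_{J\ {\rm dual\ tree}} s^{2[g+(F-1)]}
\Big(2^g\prod_{f\ne\bar f}2\big(\om-\e_J(f)\big)\Big)^{2}
\prod_{\ell\notin J}\frac{1+t_\ell^2}{2t_\ell}\ \prod_{\ell=1}^L t_\ell .
\]
\end{theorem}
{\it Proof:} All terms of \eqref{exact} are nonnegative, so we may keep only those
of the dual trees. For such a $J$ the block $D_J$ is square, and \eqref{mJ} gives
$m_J=(\det D_J)^2$.

The map $f\mapsto\ell_f$ is a bijection from the non-root faces onto $J$. Row
$\ell_f$ of $D_J$ has the entry $1-\e_J(f)\om$ in column $f$. Its only other possible
nonzero entry is in the column of the next face on the path to $\bar f$. If we list
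the faces by increasing distance from $\bar f$ in $J$, the matrix $D_J$ is therefore
triangular. Hence $m_J=\prod_{f\ne\bar f}(\om-\e_J(f))^2$, and the corresponding term
of \eqref{exact} is the one displayed. \qed

\medskip

In \cite{RT} the sum runs over the admissible sets $J_0$ with $|J_0|=F-1$, the size
being fixed at the start of the computation of leading terms. An admissible set
contains a dual tree by definition, so each of these sets is a dual tree. Theorem
\ref{main} thus contains the full statement of \cite{RT}, and it specifies the signs
in the factors $\om\pm1$. Its right hand side is positive whenever $\om\ne\pm1$, in
particular for $0\le\om<1$. Comparing coefficients of the $z_\ell$ in Proposition
\ref{dual} also evaluates the Pfaffians $n_I$ of \cite{RT}: one has
$n_I^2=4^{g+F-1}m_J$, where $I$ is the complement of $J$.

Formula \eqref{exact} shows in addition that the degree in the bound is sharp. If
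$|J|<F-1$, the last $F-1$ rows in \eqref{mJ} are dependent, so $m_J=0$. If $|J|=F-1$,
then $m_J=(\det D_J)^2$ even when $J$ is not a tree. As $c_\ell t_\ell=(1+t_\ell^2)/2$,
the Cauchy-Binet formula gives
\[
\HU=(2s)^{2(g+F-1)}\,2^{F-1-L}\det\big(D^t\,{\rm diag}(t)\,D\big)
+\text{terms of degree}>F-1 .
\]
The complete ultraviolet leading part is therefore the determinant of a twisted
Laplacian on the dual graph, of the kind studied in \cite{For}.

\section{Examples}

We describe a vertex by the ordered list of its internal corners.

\subsection{Planar graphs}

Take one line joining corners $1$ and $2$ of a single vertex. The non-root face
consists of corner $2$, so $D=(1+\om)$ and $\HU=4s^2(1+\om)^2t$. Joining corners $2$
and $3$ instead gives $4s^2(1-\om)^2t$.

For the sunshine graph take the root $(1^+,3^+,2^-)$ and a second vertex
$(1^-,2^+,3^-)$. The non-root faces are $(2^-,3^-)$ and $(3^+,1^-)$, so
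\[
D=\begin{pmatrix}0&1+\om\\ 1+\om&0\\ 1+\om&1-\om\end{pmatrix}.
\]
Only the three dual trees contribute to \eqref{exact}, since $m_J=0$ when the matrix
in \eqref{mJ} has odd size. The bound is then an equality:
\[
\HU=8s^4(1+\om)^2\Big[(1-\om)^2t_2t_3(1+t_1^2)
+(1+\om)^2t_1(t_2+t_3)(1+t_2t_3)\Big].
\]
These three polynomials agree with \cite[Section 5]{RT}.

\subsection{A non-planar graph}

For the non-planar sunshine graph take the root $(1^+,2^+,3^-)$ and a second vertex
$(1^-,2^-,3^+)$. The only face is $(1^+,2^-,3^-,1^-,2^+,3^+)$, so $g=1$ and $D$ has no
columns. From \eqref{DW},
\[
W_{12}=W_{13}=2(\om^2+2\om-1),\qquad W_{23}=-2(1+\om^2),
\]
and \eqref{exact} gives
\[
\begin{aligned}
\HU={}&\frac{s^2}{2}\prod_{\ell=1}^3(1+t_\ell^2)
+8s^4(1+\om^2)^2\,t_2t_3(1+t_1^2)\\
&+8s^4(\om^2+2\om-1)^2\,t_1(t_2+t_3)(1+t_2t_3).
\end{aligned}
\]
This also agrees with \cite[Section 5]{RT}, subleading terms included. The first term
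is the bound of Theorem \ref{main}, coming from $J=\emptyset$. The set $\{1\}$ is
admissible as well, but $\HU$ has no term of degree one. So the restriction
$|J_0|=F-1$ made in \cite{RT} cannot be dropped from the sum.

\end{document}
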